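\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\advance\oddsidemargin by -1cm
\advance\evensidemargin by -1cm
\advance\textwidth by 2cm

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\tX}{\widetilde{\mathbb X}}
\newcommand{\bX}{{\bf X}}
\newcommand{\CT}{{\rm C^\infty_c}}
\newcommand{\g}{{\mathfrak g}}
\renewcommand{\k}{{\mathfrak k}}
\renewcommand{\a}{{\mathfrak a}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fd}{{\mathfrak d}}
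\newcommand{\spl}{{\mathfrak{sl}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Global fixed point formulae on Oshima compactifications]{Global fixed point formulae and invariant characters on the Oshima compactification and on log-homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the regular representation of a semisimple Lie group $G$ on the Oshima compactification $\tX$ of $G/K$. Parthasarathy and Ramacher stated a fixed point formula for a regularized trace of $\pi(f)$, with $f$ supported in the transversal elements. We show that their trace misses the fixed points on the boundary, and replace it by a heat trace. The latter satisfies their formula on every closed real-analytic $G$-manifold. On $\tX$, and on every log-homogeneous manifold, we prove a fixed point formula for all test functions, with no transversality assumption. For $\tX$ we determine the transversal elements and the fixed point sum explicitly. For simple $G$, this sum extends to an invariant distribution satisfying the differential equations of $\pi$ if and only if $G$ is split or has a single conjugacy class of Cartan subalgebras.
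\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X=G/K$ be a Riemannian symmetric space of non-compact type and rank $l$, and let $\pi$ be the regular representation of $G$ on its Oshima compactification $\tX$. The purpose of this paper is to compute a character of $\pi$ on the whole group, and to decide how far it can be made to behave like the character of an admissible representation.

Write $\Phi_g(x)=g\cdot x$. For a transitive action on a closed manifold, Atiyah and Bott \cite{AB1,AB2} proved that on the set of transversal elements the character is the function
$$
\Tr^\flat\pi(g)=\sum_{x\in\Fix(g)}\frac1{|\det(1-d\Phi_{g^{-1}}(x))|}.
$$
On $\tX$ the convolution operators $\pi(f)$ have singular kernels \cite{PR1}. Parthasarathy and Ramacher \cite{PR2} regularized the integral of the kernel over the diagonal, and stated that the resulting trace satisfies
\begin{equation}\label{eq:PR}
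\Tr_{reg}\pi(f)=\int_G f(g)\Tr^\flat\pi(g)\,dg
\end{equation}
for $f$ supported in the set $G(\tX)$ of transversal elements. They expected similar characters and formulae for spherical varieties and for manifolds with a dense union of open orbits. With Cupit-Foutou they went on to consider vector bundles over strict wonderful varieties of split groups \cite{CPR}, where the formula is again restricted to transversal elements. That paper asks whether such characters are invariant under conjugation on the whole group, and how they relate to Harish-Chandra's invariant eigendistributions.

Formula \eqref{eq:PR} needs a correction. We show that $\Tr_{reg}$ sees only the fixed points in the open orbits, so that \eqref{eq:PR} holds on the elliptic part of $G(\tX)$ and fails on the rest, which is never empty (Theorem \ref{thm:PR}). We therefore work with the constant term $\Tr_{heat}\pi(f)$ of $\Tr(\pi(f)S_\eps)$, where $S_\eps$ is a heat operator at length scale $\eps$. Our results are the following.

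First, $\Tr_{heat}\pi(f)$ exists and satisfies \eqref{eq:PR} for every analytic action of a Lie group on a closed manifold, whatever its orbits (Theorem \ref{thm:analytic}). This confirms the expectation of \cite{PR2} for closed analytic manifolds, and in particular for the real loci of smooth complete spherical varieties.

Second, we remove the condition on the support of $f$. For log-homogeneous manifolds, which include $\tX$ and the varieties of \cite{CPR}, the set $Z=\{(g,x):g\cdot x=x\}$ carries a canonical measure $\mu$. We prove that
$$
\Tr(\pi(f)S_\eps)=\int_{Z(\sqrt\eps)}f(g)\,d\mu(g,x)+O(\eps^{1/2}|\log\eps|^l)\qquad\text{for all }f\in\CT(G),
$$
where $Z(\sqrt\eps)$ is an explicit truncation of $Z$ (Theorem \ref{thm:global}). For $\tX$ the right-hand side is a sum of integrals indexed by the orbits (Theorem \ref{thm:oshima}). The set $G(\tX)$, whose density was obtained in \cite{PR2} only in rank one, always has full measure. We determine it exactly, together with $\Tr^\flat\pi$ (Theorem \ref{thm:transversal}).

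Third, we answer the question of invariance for $\tX$. Neither $\Tr_{reg}$ nor $\Tr_{heat}$ is ever invariant (Proposition \ref{prop:noninv}), and in general no other regularization can do better. Indeed, for simple $\g$ the function $\Tr^\flat\pi$ has an invariant extension satisfying the differential equations of $\pi$ precisely when $\g$ is split or has one conjugacy class of Cartan subalgebras (Theorem \ref{thm:invariant}). One finer question, for split groups of rank at least two, is left open in Remark \ref{rem:open}.

Several of the ideas have earlier sources. Resolution of singularities was applied to complex powers in \cite{At,BG}, and to heat traces for compact isometry groups by Br\"uning and Heintze \cite{BH}, whose method Theorem \ref{thm:analytic} follows. Zeta functions for non-isometric actions with non-degenerate fixed point sets were studied by Perrot \cite{Pe}. For dilations of a line, Theorem \ref{thm:global} is a variant of the local trace formula of Connes \cite{Co}. Truncated integrals over the diagonal are the basis of Arthur's local trace formula \cite{Ar}. The relation of $\tX$ to $b$-geometry is developed in \cite{PR1,BHY}. The obstruction in Theorem \ref{thm:invariant} is a form of Harish-Chandra's matching conditions \cite{HC2}.

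Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:traces} constructs the trace. The global formula is proved in Section \ref{sec:global}. Fixed points on $\tX$ are described in Section \ref{sec:fixed}, and the character formulae follow in Section \ref{sec:char}. Section \ref{sec:inv} deals with invariance, and the last section illustrates the results for $\SL(3,\R)$.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a Lie group with left Haar measure $dg$, acting smoothly on a closed manifold $\bX$ of dimension $d$ and on a vector bundle $E$ over it. On sections of $E$ put $\pi(g)s(x)=g\cdot s(g^{-1}\cdot x)$, and let $\pi(f)=\int f(g)\pi(g)\,dg$ for $f\in\CT(G)$. On $Z=\{(g,x):g\cdot x=x\}$ define
$$
\fd(g,x)=\det(1-d\Phi_{g^{-1}}(x)),\qquad \tr_E(g,x)=\tr(g:E_x\to E_x).
$$
A fixed point is \emph{simple} if $\fd\ne0$, and $g$ is \emph{transversal} if all its fixed points are simple. The projection $p:Z\to G$ is proper, so the transversal elements form an open set $G(\bX)$. On it we have the smooth function
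$$
\Tr^\flat\pi(g)=\sum_{x\in\Fix(g)}\frac{\tr_E(g,x)}{|\fd(g,x)|}.
$$
The following notion is the smooth analogue of one studied by Brion \cite{Br}.

\begin{definition}
The manifold $\bX$ is \emph{log-homogeneous} if it contains closed, embedded, $G$-invariant hypersurfaces $D_1,\dots,D_l$ with normal crossings, such that the fundamental vector fields generate the ${\rm C}^\infty(\bX)$-module of vector fields tangent to all $D_j$.
\end{definition}

In coordinates $(n,t)$ with $D_j=\{t_j=0\}$, this module has the basis $\partial_{n_i},\,t_j\partial_{t_j}$.

For the main example, let $G$ be connected, semisimple and non-compact with finite centre. Let $\g=\k\oplus\p$ be a Cartan decomposition, $P=MAN$ a minimal parabolic subgroup, and $\Delta=\{\alpha_1,\dots,\alpha_l\}$ the simple restricted roots. For $\Theta\subset\Delta$ let $P_\Theta=M_\Theta A_\Theta N_\Theta$ be the standard parabolic subgroup with $\a_\Theta=\bigcap_{\alpha\in\Theta}\ker\alpha$. Put
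$$
L_\Theta=M_\Theta A_\Theta,\quad K_\Theta=K\cap M_\Theta,\quad \p_\Theta=\p\cap\m_\Theta,\quad P_\Theta(K)=K_\Theta A_\Theta N_\Theta.
$$
We use the following facts from \cite{Os}; see also \cite[Section 2]{PR1}. The Oshima compactification $\tX$ is a closed analytic $G$-manifold. It is covered by the translates of a chart $N^-\times\R^l$, on which $N^-$ acts by left translations and $A$ acts by
\begin{equation}\label{eq:chart}
a\cdot(n,t)=(ana^{-1},a^{-\alpha_1}t_1,\dots,a^{-\alpha_l}t_l).
\end{equation}
Two points of the chart lie in the same orbit exactly when their $t_j$ have the same signs. Thus the points $o_\tau=(e,\tau)$, $\tau\in\{-1,0,1\}^l$, represent the orbits. The stabilizer of $o_\tau$ is $P_\Theta(K)$ with $\Theta=\Theta(\tau)=\{\alpha_j:\tau_j\neq0\}$.

By \eqref{eq:chart}, $\tX$ is log-homogeneous. The local structure theorem recalled in \cite[Section 2]{CPR} shows the same for the varieties considered there. On $\tX$ we always take $E$ to be the trivial line bundle.

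\section{Regularized traces}\label{sec:traces}

Choose a smooth Riemannian metric on $\bX$, and a metric and a compatible connection $\nabla$ on $E$. With Euler's constant $\gamma$, put
$$
S_\eps=\exp(-e^{\gamma}\eps^2\,\nabla^*\nabla),\qquad b=e^{-\gamma}/4.
$$
The factor $e^\gamma$ only serves to remove constants from Theorem \ref{thm:global}. By \cite[Theorem 2.30]{BGV}, for large $N$ the kernel of $S_\eps$ satisfies, uniformly,
\begin{equation}\label{eq:heat}
k_\eps(x',x)=\eps^{-d}e^{-b\dist(x',x)^2/\eps^2}\sum_{i=0}^N\eps^{2i}U_i(x',x)+O(\eps^{2N-d}).
\end{equation}
Here the $U_i$ are smooth and supported near the diagonal, and $U_0(x,x)=(b/\pi)^{d/2}\,\mathrm{Id}$. The operator $\pi(f)S_\eps$ has a smooth kernel, and
\begin{equation}\label{eq:trace}
\Tr(\pi(f)S_\eps)=\int_G\int_\bX f(g)\tr\big(g\,k_\eps(g^{-1}\cdot x,x)\big)\,d\mathrm{vol}(x)\,dg.
\end{equation}
Outside any neighbourhood of $Z$ the integrand is $O(\eps^\infty)$.

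\begin{theorem}\label{thm:analytic}
Let $\bX$ and the action on it be real-analytic. As $\eps\to0$ there is an expansion
$$
\Tr(\pi(f)S_\eps)\sim\sum_{q,j}c_{q,j}(f)\,\eps^q(\log\eps)^j,\qquad f\in\CT(G),
$$
whose coefficients are distributions on $G$. For $f$ supported in a given compact set, $q$ runs through a discrete set of rationals bounded below, and $j$ through a finite set of non-negative integers. The distribution $\Tr_{heat}\pi(f):=c_{0,0}(f)$ depends only on the operator $\pi(f)$, and equals its trace if $\pi(f)$ is of trace class on ${\rm L}^2(\bX,E)$. Moreover,
\begin{equation}\label{eq:AB}
\Tr_{heat}\pi(f)=\int_Gf(g)\Tr^\flat\pi(g)\,dg,\qquad f\in\CT(G(\bX)).
\end{equation}
\end{theorem}

\begin{proof}
Insert \eqref{eq:heat} in \eqref{eq:trace} and localize near a point of $Z$. In analytic coordinates put $y=g^{-1}\cdot x-x$. If $y\equiv0$, each term is a power of $\eps$ times a distribution in $f$.

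Otherwise, Hironaka's theorem \cite{Hi,At} provides a proper analytic map, an isomorphism outside null sets, after which $|y|^2$ and the Jacobian are locally monomials $z^{2m}$ and $z^k$ times units. Then $y=z^me(z)$ with $e$ analytic and nowhere zero. Now $\dist(x+y,x)^2$ is a positive definite quadratic form in $y$ with smooth coefficients in $(x,y)$. So we are reduced to finitely many integrals
$$
\int e^{-z^{2m}B(z)/\eps^2}|z^k|\psi(z)\,dz=\frac1{2\pi i}\int_{\mathrm{Re}\,s=\sigma}\Gamma(s)\,\eps^{2s}\Big[\int\prod_\nu|z_\nu|^{k_\nu-2m_\nu s}B^{-s}\psi\,dz\Big]ds.
$$
Here $B>0$ is smooth, $\psi$ is a test function depending linearly and continuously on $f$, and $\sigma>0$ is small. Integration by parts in the $z_\nu$ continues the bracket meromorphically. Its poles have bounded order and lie in finitely many rational arithmetic progressions. It grows polynomially in vertical strips, with bounds given by finitely many derivatives of $\psi$. Moving the contour to the right gives the expansion and the continuity of its coefficients.

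The self-adjoint contractions $S_\eps$ converge strongly to the identity, which gives the assertion on trace class operators. Finally, near a simple fixed point $(g,y)$ are coordinates on $G\times\bX$, and $|\det\partial y/\partial x|=|\fd|$ at $y=0$. For $f\in\CT(G(\bX))$, the substitution $y=\eps w$ and dominated convergence therefore show that \eqref{eq:trace} tends to the right-hand side of \eqref{eq:AB}.
\end{proof}

\section{A global fixed point formula}\label{sec:global}

In this section $\bX$ is log-homogeneous, but not necessarily analytic. We choose the metric so that the $D_j$ meet orthogonally. This is a linear condition on the dual metric, so such metrics can be patched together from charts.

For $J\subset\{1,\dots,l\}$ let $\bX_J$ be the set of points which lie on $D_j$ exactly for $j\in J$. The orbits in $\bX_J$ are open in it. Hence $Z_J=Z\cap(G\times\bX_J)$ is a manifold of dimension $\dim G$. It carries the measure
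$$
\nu_J=\delta(g^{-1}\cdot x-x)\,dg\,dx,
$$
which is independent of the coordinates $x$ on $\bX_J$. Integrating $f\nu_J$ along the fibres of $Z_J\to\bX_J$ gives the restriction to the diagonal of the kernel of the scalar operator $\pi(f)$ on $\bX_J$.

For $(g,x)\in Z$ with $x\in D_j$, let $\chi_j(g,x)$ be the eigenvalue of $d\Phi_{g^{-1}}$ on $T_x\bX/T_xD_j$. Define a measure $\mu$ and functions $r_j$ on $Z$ by
$$
\mu|_{Z_J}=\frac{\nu_J}{\prod_{j\in J}|1-\chi_j|},\qquad
r_j(g,x)=\begin{cases}\dist(x,D_j),&x\notin D_j,\\ |1-\chi_j(g,x)|,&x\in D_j,\end{cases}
$$
and put $Z(r)=\{r_1>r,\dots,r_l>r\}$. The determinant $\fd$ is the product of the corresponding determinant on $\bX_J$ and of $\prod_{j\in J}(1-\chi_j)$. Therefore
\begin{equation}\label{eq:jac}
|\fd|\,\mu=|p^*dg|\qquad\text{on each }Z_J.
\end{equation}

\begin{lemma}\label{lem:normal}
Let $(g_0,x_0)\in Z_{J_0}$. Let $(n,t)$, $t=(t_j)_{j\in J_0}$, be coordinates at $x_0$ with $D_j=\{t_j=0\}$. Define smooth functions $u,v$ near $(g_0,x_0)$ by
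$$
n(g^{-1}\cdot x)=n+u,\qquad t_j(g^{-1}\cdot x)=(1+v_j)t_j.
$$
Then $(n,t,u,v)$ can be completed to coordinates $(n,t,u,v,z)$ on $G\times\bX$, and
$$
Z=\{u=0,\ t_jv_j=0\text{ for all }j\in J_0\}.
$$
If $dg\,dn\,dt=\kappa\,dn\,dt\,du\,dv\,dz$, then for $J\subset J_0$
$$
\mu|_{Z_J}=\kappa\,dn\,dz\prod_{j\in J}\frac{dv_j}{|v_j|}\prod_{j\in J_0\setminus J}\frac{dt_j}{|t_j|}.
$$
If $t_j$ is the signed distance to $D_j$, then $r_j=|t_j|+|v_j|$ on $Z$.
\end{lemma}

\begin{proof}
The functions $1+v_j$ are smooth and non-zero because $D_j$ is invariant. Let $Y\in\g$ have the fundamental field $\sum a_i\partial_{n_i}+\sum b_jt_j\partial_{t_j}$. If $g^{-1}$ is replaced by $\exp(sY)g^{-1}$, the derivative of $(u,\log|1+v|)$ at $s=0$ is $(a,b)(g^{-1}\cdot x)$. By log-homogeneity every vector occurs in this way, so $g\mapsto(u,v)$ is a submersion for each $x$. The rest follows from $g^{-1}\cdot x-x=(u,(t_jv_j)_j)$, from $\chi_j=1+v_j$ on $t_j=0$, and from $\delta(t_jv_j)=\delta(v_j)/|t_j|$ for $t_j\neq0$.
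\end{proof}

In particular, the $r_j$ are continuous and the closures $\overline{Z_J}$ are manifolds.

\begin{theorem}\label{thm:global}
For every $f\in\CT(G)$,
\begin{equation}\label{eq:global}
\Tr(\pi(f)S_\eps)=\int_{Z(\sqrt\eps)}f(g)\tr_E(g,x)\,d\mu(g,x)+O(\eps^{1/2}|\log\eps|^l).
\end{equation}
Up to an error of the same size, both sides equal a polynomial in $\log\eps$ of degree at most $l$ whose coefficients are distributions in $f$. Its constant term is $\Tr_{heat}\pi(f)$ in the analytic case, and defines it otherwise. The degree is exactly $l$ if $\bigcap_jD_j\ne\emptyset$, $E$ is the trivial line bundle, $f\ge0$ and $f(e)>0$.
\end{theorem}

\begin{proof}
We begin with one pair of variables. For smooth $\varphi(t,v)$ supported in a fixed compact subset of $\R^2$, and for $\eta\neq0$, $r>0$, put $\ev\varphi=\varphi(0,0)$ and
$$
I_\eta\varphi=\int\varphi(t,\eta/t)\frac{dt}{|t|},\qquad
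T_r\varphi=\int_{|t|>r}\varphi(t,0)\frac{dt}{|t|}+\int_{|v|>r}\varphi(0,v)\frac{dv}{|v|}.
$$
By the mean value theorem the limit $T=\lim_{r\to0}(T_r+4\log r\,\ev)$ exists, and $T_r=T-4\log r\,\ev+O(r)$ for all $r>0$, in the norm dual to ${\rm C}^1$. Split $I_\eta$ at $|t|=|\eta|^{1/2}$ and use $v=\eta/t$ as the variable on the inner part. Since
$$
\int_{|t|>|\eta|^{1/2}}|\varphi(t,\eta/t)-\varphi(t,0)|\frac{dt}{|t|}\le2|\eta|^{1/2}\|\varphi\|_{{\rm C}^1},
$$
and likewise in $v$, we obtain for all $\eta\neq0$
\begin{equation}\label{eq:node}
I_\eta=T_{\sqrt{|\eta|}}+O(|\eta|^{1/2})=T-2\log|\eta|\,\ev+O(|\eta|^{1/2}).
\end{equation}

By a partition of unity, it suffices to prove \eqref{eq:global} with a cut-off $\psi(g,x)$ inserted on both sides, supported in a small chart as in Lemma \ref{lem:normal}. We take the $t_j$ to be signed distances, and put
$$
F=(b/\pi)^{-d/2}\,\kappa\,\psi f\,\tr\big(g\,U_0(g^{-1}\cdot x,x)\big).
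$$
Then $F=\kappa\psi f\tr_E$ on $Z$. Below, tensor products run over $j\in J_0$, and the $j$-th factor acts on $(t_j,v_j)$. The norm of such a product on ${\rm C}^l$ is at most a constant times the product of the norms of the factors. For $j\notin J_0$, $r_j$ is bounded below on $\supp\psi$. By Lemma \ref{lem:normal}, the localized integral on the right of \eqref{eq:global} is thus, for small $\eps$,
\begin{equation}\label{eq:poly}
\int\Big(\bigotimes T_{\sqrt\eps}\Big)F|_{u=0}\,dn\,dz=\int\Big(\bigotimes(T-2\log\eps\,\ev)\Big)F|_{u=0}\,dn\,dz+O(\eps^{1/2}|\log\eps|^l).
\end{equation}

We turn to the left-hand side. Put $y=(u,(t_jv_j)_j)$, and let $\phi_x(w)\,dw$ be the probability measure proportional to $e^{-b|w|_x^2}dw$. We have $\dist(x+y,x)^2=|y|_x^2+O(|y|^3)$. By \eqref{eq:heat}, the localized integrand of \eqref{eq:trace} in our coordinates is
$$
\eps^{-d}F\,\phi_x(y/\eps)+O\big(\eps^{1-d}e^{-c|y|^2/\eps^2}\big)+O(\eps)
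$$
for some $c>0$. In the main term substitute $u=\eps w'$ and $v_j=\eps w_j/t_j$, and write $w=(w',(w_j)_j)$. Its integral becomes
$$
\int\Big(\bigotimes I_{\eps w_j}\Big)\big(F|_{u=\eps w'}\,\phi_x(w)\big)\,dw\,dn\,dz.
$$
The $x$-derivatives of $\phi_x(w)$ decay rapidly in $w$, and products of the $\log|w_j|$ are locally integrable. So by \eqref{eq:node} this integral is $O(|\log\eps|^l)$. The same computation with a smooth majorant shows that the error terms contribute $O(\eps|\log\eps|^l)$. Replacing $u=\eps w'$ by $u=0$ costs the same amount. Using \eqref{eq:node} again, we are left, up to $O(\eps^{1/2}|\log\eps|^l)$, with
$$
\sum_{S\subset J_0}\int\Big(\bigotimes_{j\notin S}T\otimes\bigotimes_{j\in S}\ev\Big)\Big(F|_{u=0}\int\phi_x(w)\prod_{j\in S}\big(-2\log|\eps w_j|\big)\,dw\Big)dn\,dz.
$$
The term indexed by $S$ involves only points $x\in\bigcap_{j\in S}D_j$. There the $dt_j$, $j\in S$, are orthonormal. So the $w_j$, $j\in S$, are independent centred Gaussian variables of variance $2e^\gamma$. For a standard Gaussian variable the mean of $\log|w|$ is $-(\gamma+\log2)/2$, so each $\log|w_j|$ has mean zero. The inner integral is therefore $(-2\log\eps)^{\#S}$, and we recover the polynomial in \eqref{eq:poly}.

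The coefficient of $(-2\log\eps)^l$ is a sum of integrals of $F$ over $\{u=0,\ t=v=0\}$. Under the last set of hypotheses it is positive.
\end{proof}

\begin{corollary}\label{cor:sard}
The open set $G(\bX)$ has full measure. For every $f\in\CT(G)$, $\Tr_{heat}\pi(f)$ is the constant term, as $r\to0$, of
$$
\int_{G(\bX)}f(g)\sum_{x:\,(g,x)\in Z(r)}\frac{\tr_E(g,x)}{|\fd(g,x)|}\,dg+\int_{Z(r)\cap\{\fd=0\}}f\tr_E\,d\mu.
$$
\end{corollary}

\begin{proof}
By \eqref{eq:jac}, a point of $Z_J$ with $\fd=0$ is critical for $p$, or lies on one of the hypersurfaces $v_j=0$, $j\in J$. Sard's theorem gives the first claim. The second follows from \eqref{eq:global} and \eqref{eq:jac} by a change of variables.
\end{proof}

\section{Fixed points on the Oshima compactification}\label{sec:fixed}

From now on $\bX=\tX$. Through the maps $G/P_\Theta(K)\to G/P_\Theta$, each $x\in\tX$ determines a parabolic subgroup $Q_x$. Let $\mathcal P(\Theta)$ be the finite set of parabolic subgroups $Q=L_\Theta N_Q$ with Levi factor $L_\Theta$. Let $\Delta_Q$ be the simple roots of $\a_\Theta$ in $\n_Q$, and $\rho_Q=\frac12\tr\mathrm{ad}|_{\n_Q}$.

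The points with $Q_x=Q$ form $2^{\#\Theta}$ copies of $M_\Theta/K_\Theta$, on which $A_\Theta N_Q$ acts trivially. At the base point $x$ of such a copy, $T_x\tX$ is filtered with quotients $\p_\Theta$, $\n_Q^*$ and the normal lines. The $\chi_j$ are positive characters of the stabilizer, and are read off from \eqref{eq:chart}. Hence for $kan\in K_\Theta A_\Theta N_Q$ they take the values $a^\alpha$, $\alpha\in\Delta_Q$, and
\begin{equation}\label{eq:det}
\fd(kan,x)=\det(1-\Ad k|_{\p_\Theta})\,\det(1-\Ad(ka)|_{\n_Q})\prod_{\alpha\in\Delta_Q}(1-a^\alpha).
\end{equation}

\begin{theorem}\label{thm:transversal}
An element of $G$ is transversal if and only if, for some $\Theta$, it is conjugate to an element $ka\in K_\Theta A_\Theta$ such that the centralizer of $a$ in $\g$ is $\fl_\Theta$ and $k$ fixes no non-zero vector of $\p_\Theta$. Such an element has exactly $2^{\#\Theta}$ fixed points with $Q_x=Q$ for each $Q\in\mathcal P(\Theta)$, and no others. Moreover,
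\begin{equation}\label{eq:flat}
\Tr^\flat\pi(ka)=\frac{h_\Theta(a)}{\det(1-\Ad k|_{\p_\Theta})\,|\det(1-\Ad(ka)|_{\g/\fl_\Theta})|^{1/2}}>0,
\end{equation}
where
$$
h_\Theta(a)=2^{\#\Theta}\sum_{Q\in\mathcal P(\Theta)}\frac{a^{-\rho_Q}}{\prod_{\alpha\in\Delta_Q}|1-a^\alpha|}.
$$
\end{theorem}

\begin{proof}
Let $g=ka$ be as stated. Its centralizer in $\g$ lies in $\k_\Theta\oplus\a_\Theta$, so the hyperbolic elements of $\g$ fixed by $g$ are those of $\a_\Theta$. If $g$ fixes $x$, then $y^{-1}gy=k'a'n'\in P_{\Theta'}(K)$ for some $y$ and $\Theta'$ with $Q_x=yP_{\Theta'}y^{-1}$. As $k'a'$ is semisimple, we may change $y$ by an element of $N_{\Theta'}$ so that $n'$ commutes with $k'a'$. Uniqueness of the Jordan decomposition gives $n'=e$ and $ya'y^{-1}=a$. Hence
$$
\log a\in\Ad(y)\a_{\Theta'}\subset\a_\Theta.
$$
Passing to centralizers gives $\Ad(y)\fl_{\Theta'}=\fl_\Theta$, so $Q_x\in\mathcal P(\Theta)$. On each copy of $M_\Theta/K_\Theta\simeq\p_\Theta$ the only fixed point of $k$ is the origin, and it is simple by \eqref{eq:det}. Formula \eqref{eq:flat} follows from
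$$
|\det(1-\Ad(ka)|_{\n_Q})|=a^{\rho_Q}|\det(1-\Ad(ka)|_{\g/\fl_\Theta})|^{1/2}.
$$

Conversely, every $g$ has a conjugate with Jordan decomposition $ka\exp U$. Here $a\in A_\Theta$ has centralizer $\fl_\Theta$, $k\in K_\Theta$, and $U$ is a nilpotent element of the reductive algebra $\m_\Theta^k$ of vectors fixed by $k$. If $\p_\Theta^k=0$, then $\m_\Theta^k\subset\k$ and $U=0$, as required.

If $\p_\Theta^k\neq0$, there is a hyperbolic $Y\neq0$ in $\m_\Theta^k$ with $[Y,U]=2U$. For $U\neq0$ this is the Jacobson--Morozov theorem, and for $U=0$ we take $Y\in\p_\Theta^k$. Let $Q$ be the parabolic subgroup given by the non-negative eigenspaces of $\log a+sY$ for small $s>0$. Its Levi factor contains $k$, its split component contains $a$, and $U\in\n_Q$. So $ka\exp U$ fixes a point $x$ with $Q_x=Q$. All roots in $\n_Q$ are non-negative on $\log a$, and one of them vanishes there, because $Y$ is not central in $\m_\Theta$. Hence $a^\alpha=1$ for some $\alpha\in\Delta_Q$, and $x$ is not simple by \eqref{eq:det}.
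\end{proof}

\section{Character formulae}\label{sec:char}

Give compact groups volume one, and normalize the remaining Haar measures by $dg=dm\,da\,dn\,dk$ for $g=mank\in M_\Theta A_\Theta N_\Theta K$.

\begin{theorem}\label{thm:oshima}
For $f\in\CT(G)$ and $r>0$ put
$$
\mathcal J_r(f)=\sum_{\tau\in\{-1,0,1\}^l}\ \int_{K\times M_\Theta}\int_{K_\Theta\times A_\Theta\times N_\Theta}\frac{f(k_0m\,kan\,m^{-1}k_0^{-1})}{\prod_{\alpha\in\Delta\setminus\Theta}|1-a^\alpha|}\,dk\,da\,dn\;dk_0\,dm,
$$
where $\Theta=\Theta(\tau)$, and the integration is restricted by
$$
|1-a^{\alpha_j}|>r\quad(\alpha_j\notin\Theta),\qquad\dist(k_0m\cdot o_\tau,D_j)>r\quad(\alpha_j\in\Theta).
$$
Then $\Tr(\pi(f)S_\eps)=\mathcal J_{\sqrt\eps}(f)+O(\eps^{1/2}|\log\eps|^l)$, and $\Tr_{heat}\pi(f)$ is the constant term of $\mathcal J_r(f)$ as $r\to0$. On $G(\tX)$, the distribution $\Tr_{heat}\pi$ is the function \eqref{eq:flat}.
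\end{theorem}

\begin{proof}
Let $H=P_\Theta(K)$. On $G/H$ we have $\pi(f)\varphi(xH)=\int_Gf(xy^{-1})\varphi(yH)\,dy$. Write $y^{-1}=kan\,m^{-1}k_0^{-1}$. Then $dy$ is the image of $dk\,da\,dn\,dm\,dk_0$, and $yH=k_0mH$. Relative to the image of $dk_0\,dm$ on $G/H$, the kernel of $\pi(f)$ at $(xH,k_0mH)$ is therefore
$$
\int f(x\,kan\,m^{-1}k_0^{-1})\,dk\,da\,dn.
$$
Setting $x=k_0m$ identifies $\nu_J$ over this orbit. Since $\chi_j=a^{\alpha_j}$, we get $\mathcal J_r(f)=\int_{Z(r)}f\,d\mu$. Now apply Theorems \ref{thm:analytic}, \ref{thm:global} and \ref{thm:transversal}.
\end{proof}

We next compare this with \cite[Section 3]{PR2}. There one takes Oshima charts $(n^\iota,t^\iota)$ with a partition of unity $\psi_\iota$, and integrates the kernel of $\pi(f)$ over the diagonal of the open orbits against a weight. In our notation,
\begin{equation}\label{eq:Trs}
\Tr_s\pi(f)=\int_{Z_\emptyset}f(g)\sum_\iota\psi_\iota(x)\,|t_1^\iota\cdots t_l^\iota|^{s+1}\,d\mu(g,x),\qquad\mathrm{Re}\,s>-1.
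\end{equation}
Then $\Tr_{reg}\pi(f)$ is the constant Laurent coefficient at $s=-1$ of the meromorphic continuation. It thus regularizes only the terms with $\Theta=\Delta$ in Theorem \ref{thm:oshima}.

\begin{theorem}\label{thm:PR}
Let $G_{ell}$ be the set of transversal elements that are conjugate into $K$. It is open and closed in $G(\tX)$, it is not all of $G(\tX)$, and
$$
\Tr_{reg}\pi(f)=\int_{G_{ell}}f(g)\Tr^\flat\pi(g)\,dg,\qquad f\in\CT(G(\tX)).
$$
Consequently \eqref{eq:PR} fails for every non-zero $f\geq0$ in $\CT(G(\tX)\setminus G_{ell})$.
\end{theorem}

\begin{proof}
The continuous functions $r_j$ vanish only at non-simple fixed points. So they are bounded below over any compact subset of $G(\tX)$, and the part of $Z_\emptyset$ over such a set is compact. Over $G(\tX)$ the map $p|_{Z_\emptyset}$ is therefore a proper local diffeomorphism, and its image $G_{ell}$ is open and closed.

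For $f\in\CT(G(\tX))$ it also follows that \eqref{eq:Trs} is entire, with value $\int_{Z_\emptyset}f\,d\mu$ at $s=-1$. By Theorem \ref{thm:transversal}, all fixed points of an element of $G_{ell}$ lie in the open orbits, and \eqref{eq:jac} gives the formula. Regular elements of $A$ lie in $G(\tX)\setminus G_{ell}$, and $\Tr^\flat\pi>0$ on $G(\tX)$.
\end{proof}

\begin{remark}
This agrees with \cite[Theorem 2]{PR2}, and corrects Corollary 2 and Theorem 3 of that paper. At a boundary fixed point the weight $|t_1\cdots t_l|^{s+1}$ vanishes for all $\mathrm{Re}\,s>-1$, so its continuation to $s=-1$ is $0$ and not $1$. For example, if $G=\SL(2,\R)$, then $\tX$ is the Riemann sphere. For $f$ supported in the hyperbolic elements, the kernel $\int_Kf(xky^{-1})\,dk$ vanishes on the diagonal of both half planes, so $\Tr_{reg}\pi(f)=0$. But the map $z\mapsto\lambda z$ has flat trace $(1+\lambda^2)/(1-\lambda)^2$.
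\end{remark}

\section{Invariant characters}\label{sec:inv}

\begin{proposition}\label{prop:noninv}
Neither $f\mapsto\Tr_{reg}\pi(f)$ nor $f\mapsto\Tr_{heat}\pi(f)$ is invariant under conjugation.
\end{proposition}

\begin{proof}
Let $g_0=\exp\sum_jU_j$ with $0\ne U_j\in\g^{\alpha_j}$. Conjugation by $N$ does not change the components $U_j$. So, by the Bruhat decomposition, $P$ is the only minimal parabolic subgroup containing $g_0$. If the unipotent element $g_0$ fixes $x$, it lies in the unipotent radical of $Q_x$, hence in every minimal parabolic subgroup of $Q_x$. Thus the origin $o$ of the chart is its only fixed point.

Take $f\geq0$ supported near $g_0$ with $f(g_0)>0$. Define $a_R\in A$ by $a_R^{\alpha_j}=e^R$ for all $j$, and put $f_R(g)=f(a_R^{-1}ga_R)$. By \eqref{eq:chart}, the maps $x\mapsto a_R\cdot x$ converge near $o$ in ${\rm C}^\infty$ to a constant map as $R\to\infty$.

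Near $o$ write $\sum\psi_\iota|t^\iota_1\cdots t^\iota_l|^s=|t_1\cdots t_l|^s\omega_s(x)$, where $\omega_s$ is smooth, entire in $s$, and $\omega_0=1$. The invariance of $\mu$ and Lemma \ref{lem:normal} give
$$
\Tr_{s-1}\pi(f_R)=e^{-lRs}\int|t_1\cdots t_l|^{s-1}\omega_s(a_R\cdot x)\,\varphi(x)\,dn\,dt
$$
with a test function $\varphi\geq0$, $\varphi(o)>0$. At $s=0$ the integral has a pole of order $l$. Its leading coefficient $c>0$ is independent of $R$, and each of the others is bounded in $R$. Hence $\Tr_{reg}\pi(f_R)=c(-lR)^l/l!+O(R^{l-1})$ is unbounded.

Similarly, the signed distance from $a_R\cdot x$ to $D_j$ is $e^{-R}t_j'$, where $t_j'$ converges in ${\rm C}^\infty$ to a non-zero multiple of $t_j$. In the coordinates $t'$, passing from $f$ to $f_R$ replaces $T$ by $T-2R\ev$ in \eqref{eq:poly}. So $|\Tr_{heat}\pi(f_R)|$ also grows like $R^l$.
\end{proof}

We now ask whether another regularization could be invariant. Let $\mathcal I$ be the ideal of those elements of the centre of the enveloping algebra which act by zero on ${\rm C}^\infty(G/K)$. We identify the centre with the Weyl group invariants in $S(\h_\C)$, for a Cartan subalgebra $\h$, by the Harish-Chandra isomorphism.

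An invariant differential operator on $G/K$ is determined by its eigenvalues on spherical functions, whose infinitesimal characters fill $\rho_\m+\a_\C^*$ \cite{He}. So $\mathcal I$ consists of the invariants vanishing on the union $\mathcal V$ of the Weyl translates of $\rho_\m+\a_\C^*$. The set $\mathcal V=-\mathcal V$ is a finite union of affine subspaces of dimension $l$. Every distribution that depends only on $\pi(f)$ is annihilated by $\mathcal I$. We call these equations the \emph{differential equations of $\pi$}.

\begin{theorem}\label{thm:invariant}
The function $\Tr^\flat\pi$ always extends from $G(\tX)$ to an invariant distribution on $G$. Suppose that $\g$ is simple.
\begin{enumerate}
\item There is an invariant extension annihilated by $\mathcal I$ if and only if $\g$ is split or has only one conjugacy class of Cartan subalgebras. For all other $\g$, no invariant extension depends only on $\pi(f)$.
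\item If $\g=\spl(2,\R)$, or if $\g$ has only one conjugacy class of Cartan subalgebras, there is an invariant extension that depends only on $\pi(f)$.
\end{enumerate}
\end{theorem}

The proof requires two lemmata. The first is a matching condition across a wall.

\begin{lemma}\label{lem:match}
Let $\eta(Y,q)$ be a distribution near $(Y_0,0)\in\R^k\times\R$. Assume that it vanishes for $q<0$ and equals $\varphi(Y,q)$ for $q>0$, where $q\varphi$ is analytic near $(Y_0,0)$. Put $\Box=4q\partial_q^2+6\partial_q$. If $\eta$ is annihilated by an operator $\Box^m+\sum_{i<m}\Box^iP_i(\partial_Y)$, then $\varphi=0$.
\end{lemma}

\begin{proof}
We have $\Box q^a=a(4a+2)q^{a-1}$. The coefficient of $q^{-1-m}$ in the equation on $q>0$ therefore shows that $\varphi$ has no pole. Put $e_a=q_+^a/a!$ for integers $a\geq0$, and $e_a=\delta^{(-a-1)}(q)$ for $a<0$. On a smaller neighbourhood we then have a unique expansion $\eta=\sum_{a\geq a_0}c_a(Y)e_a$. Since $\Box e_a=(4a+2)e_{a-1}$ and $4a+2\neq0$, the lowest term of the equation gives $c_{a_0}=0$. By induction all $c_a$ vanish.
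\end{proof}

For the second lemma, let $\m_1$ be a simple, non-compact, non-split real Lie algebra with a compact Cartan subalgebra $\ft$. Its real rank $l_1$ is less than $\dim\ft$. We write its roots as $i\beta$ with $\beta\in\ft^*$. There are $l_1$ strongly orthogonal non-compact roots $\beta_1,\dots,\beta_{l_1}$ \cite[Chapter VI]{Kn1}. The non-compact roots span $\ft^*$, since the non-compact part of $\m_1$ generates $\m_1$. So we can choose a non-compact root $\alpha$ outside the span of the $\beta_j$, and $X_1,\dots,X_{l_1}\in\ker\alpha$ with $\beta_i(X_j)=\delta_{ij}$. Let $\Pi$ and $\Pi_n$ be the products of $\sin(\beta/2)$ over the positive roots and over the positive non-compact roots, respectively.

\begin{lemma}\label{lem:free}
No non-zero polynomial in the derivatives along $X_1,\dots,X_{l_1}$ annihilates the meromorphic function $\Psi=\Pi\cdot\big(\Pi_n^{-2}+(\Pi_n\circ s_\alpha)^{-2}\big)$.
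\end{lemma}

\begin{proof}
Otherwise the top homogeneous part of the polynomial annihilates the lowest homogeneous part of $\Psi$ at $0$. Up to a constant this is
$$
\Psi_0=\varpi\,\varpi_n^{-2}+\varpi\,(\varpi_n\circ s_\alpha)^{-2},
$$
where $\varpi,\varpi_n$ are the corresponding products of roots.

Let $V\subset\ft^*$ be spanned by roots, and let it contain $c(V)$ compact and $n(V)$ non-compact positive roots. The roots in $V$ define a real semisimple subalgebra $\k_V\oplus\p_V$ of rank $\dim V$. By the Iwasawa decomposition, $\dim\p_V-\dim\k_V\le\dim V$, with equality if it is split. As $\dim\p_V=2n(V)$ and $\dim\k_V=\dim V+2c(V)$, this reads
\begin{equation}\label{eq:count}
c(V)-n(V)\geq-\dim V.
\end{equation}
For $V_j=\mathrm{span}(\beta_1,\dots,\beta_j)$ the subalgebra has real rank $j$, so equality holds.

Take linear coordinates $(\beta_1,\dots,\beta_{l_1},y)$ on $\ft$ with $X_j=\partial/\partial\beta_j$. Expand rational functions in the field $\R(y)((\beta_{l_1}))\cdots((\beta_1))$, ordering exponents lexicographically. A root in $V_j\setminus V_{j-1}$ has leading monomial $\beta_j$, and a root outside $V_{l_1}$ has leading exponent zero. So the $j$-th partial sums of the leading exponents of the two summands of $\Psi_0$ are the values of $c-n$ on $V_j$ and on $s_\alpha V_j$.

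By \eqref{eq:count}, the first summand has leading exponent $(-1,\dots,-1)$, and that of the second is not smaller. The leading terms cannot cancel, because the ratio of the summands is a square, and $-1$ is not a square in $\R(y)$. Hence $\partial_\beta^{\nu}\Psi_0$ has leading exponent $(-1-\nu_1,\dots,-1-\nu_{l_1})$ for every multi-index $\nu$. These derivatives are linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
\emph{Existence.} For $\mathrm{Re}\,s>0$ consider the invariant distribution
$$
f\longmapsto\int_{G(\tX)}f(g)\sum_{x\in\Fix(g)}|\fd(g,x)|^s\,dg=\sum_J\int_{\overline{Z_J}}f\,|\fd|^s\,|p^*dg|.
$$
The $\overline{Z_J}$ are analytic manifolds, proper over $G$, and $\fd$ and $p^*dg$ are analytic. By \cite{At}, a complex power of a non-negative analytic function, cut off by analytic inequalities, continues meromorphically as a distribution. The constant Laurent coefficient at $s=-1$ is an invariant extension of $\Tr^\flat\pi$. If $\g$ is split, then $\mathcal I=0$, and this extension proves (1).

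Let $\g=\spl(2,\R)$. The centre acts trivially, so we may take $G=\SO_0(2,1)$. Every irreducible finite-dimensional representation then has a $K$-fixed vector. Hence $\pi(f)=0$ implies that $f$ is orthogonal to all polynomials in the matrix entries, and so $f=0$. Thus every extension depends only on $\pi(f)$.

Suppose that there is one class of Cartan subalgebras. Put
$$
F_f(a)=\int_{K\times M\times N}f(kmank^{-1})\,dk\,dm\,dn,
$$
and let $\Xi(f)$ be the pairing of $F_f$ with a distribution on $A$ extending $\prod_{\alpha\in\Delta}|1-a^\alpha|^{-1}$. The Fourier transform of $a^{\rho_P}F_f$ is the character of the unitary spherical principal series \cite[Chapter X]{Kn2}, so $\Xi$ is invariant. These representations are generically irreducible, and then embed in ${\rm C}(G/K)$. Hence $\pi(f)=0$ implies $F_f=0$. On $G(\tX)$, $\Xi$ is the contribution of the closed orbit to Theorem \ref{thm:oshima}. Almost every element of $G$ is conjugate to some $ma\in MA$ with $a$ regular in $A$, and then all its fixed points lie on the closed orbit by Theorem \ref{thm:transversal}. So $\Xi$ extends $\Tr^\flat\pi$. This proves (2) and the sufficiency in (1).

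\smallskip
\emph{Non-existence.} Let $\g$ be non-split with more than one class of Cartan subalgebras. Suppose that $\Xi$ is an invariant extension annihilated by $\mathcal I$.

Let $\h=\ft\oplus\a_1$ be a maximally compact Cartan subalgebra. We may assume that $\a_1=\a_\Theta$, and that $\ft\subset\k$ is a Cartan subalgebra of $\m_1=\m_\Theta$. By the classification \cite[Chapter VI]{Kn1}, the simple algebras with $\rank\g>\rank\k$ are the complex ones, $\spl(n,\R)$ with $n\geq3$, $\spl(n,\mathbb H)$, $\mathfrak{so}(i,j)$ with $ij$ odd, E\,I and E\,IV. Under our assumptions, therefore, either $\a_1=0$ and $\m_1=\g$, or $\g=\mathfrak{so}(i,j)$ with $i>j\geq3$ odd, $\dim\a_1=1$ and $\m_1=\mathfrak{so}(i-1,j-1)$. In both cases Lemma \ref{lem:free} applies to $\m_1$, with $l_1=l-\dim\a_1$. We keep its notation, and let $X_l$ span $\a_1$ if $\a_1\neq0$. Then $X_1,\dots,X_l$ lie in the kernel $\fc$ of $\alpha$ in $\h$.

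Let $\mathcal D_\g$ be the Weyl discriminant, so that $\mathcal D_\g=\det(1-\Ad|_{\g/\h})$ on $\exp\h$. By Harish-Chandra \cite{HC1}, if an invariant function is restricted to the regular part of a Cartan subgroup and multiplied by $|\mathcal D_\g|^{1/2}$, the centre of the enveloping algebra acts through the corresponding operators with constant coefficients. For regular transversal elements $ta$, \eqref{eq:flat} gives
\begin{equation}\label{eq:numerator}
|\mathcal D_\g(ta)|^{1/2}\Tr^\flat\pi(ta)=h_\Theta(a)\,\varphi_\Theta(t),\qquad\varphi_\Theta(t)=\frac{|\mathcal D_{\m_\Theta}(t)|^{1/2}}{\det(1-\Ad t|_{\p_\Theta})}.
\end{equation}
The same formula holds on the other Cartan subgroups, each with its own $\Theta$.

\emph{Step 1: restriction to a slice.} Choose a small generic $Y_0\in\fc$. The centralizer of $\exp Y_0$ in $\g$ is $\fc\oplus\spl(2,\R)$. Put
$$
B_q=\begin{pmatrix}0&1\\-q&0\end{pmatrix}\in\spl(2,\R),\qquad\sigma_\pm(Y,q)=\exp(Y\pm B_q),
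$$
for $(Y,q)$ near $(Y_0,0)$ in $\fc\times\R$, the identification being chosen with $B_1\in\ft$. The centralizer of $\sigma_\pm(Y_0,0)$ is $\fc\oplus\R B_0$, which has the minimal dimension $\dim\h$. So the conjugacy classes foliate a neighbourhood of this element, and $\sigma_\pm$ is a transversal, since $\partial_qB_q\notin[B_0,\spl(2,\R)]$. Invariant distributions there are pull-backs of distributions in $(Y,q)$, on which the centre acts by differential operators with analytic coefficients.

We have $|\mathcal D_\g\circ\sigma_\pm|=|q|\,\omega^2$ with an analytic function $\omega>0$ independent of the sign. Put
$$
\xi=\omega\cdot(\sigma_+^*\Xi+\sigma_-^*\Xi).
$$
For $q=x^2$, $x>0$, the matrix $B_q$ is conjugate to $xB_1$, and $x^{-1}\partial_x^2x=\Box$. Let $S(\h_\C)^{s_\alpha}=S(\fc_\C)[B_1^2]$ act on distributions in $(Y,q)$, with $\fc$ acting by differentiation and $B_1^2$ by $\Box$. By Harish-Chandra's formula, the centre acts on $\omega\sigma_\pm^*\Xi$ in this way for $q>0$. By analyticity of the coefficients, it does so for all small $q$. Thus $\mathcal I\xi=0$.

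\emph{Step 2: the differential equation.} Let $\Lambda$ be one of the affine spaces forming $\mathcal V$. If the restriction map $\Lambda\to\fc_\C^*$ is not injective, its image has dimension $l-1$, and some non-zero polynomial in $X_1,\dots,X_l$ vanishes on $\Lambda$. If it is injective, then $B_1^2-\ell^2$ vanishes on $\Lambda$ for some $\ell\in\C\oplus\fc_\C$. Multiply these polynomials and apply the Nullstellensatz in $S(\fc_\C)[B_1^2]$. We obtain a non-zero $P_1\in\C[X_1,\dots,X_l]$, and a monic polynomial $P_0$ in $\Box$ with coefficients in $S(\fc_\C)$, such that
$$
P_0P_1\xi=0.
$$

\emph{Step 3: the side $q<0$.} Here $\sigma_\pm(Y,q)$ is conjugate to $\exp(Y+\sqrt{-q}\,B_{-1})$. This is a regular element of the Cartan subgroup with Lie algebra $\ft'\oplus\a'$, where $\ft'=\ft\cap\fc$ and $\a'=\a_1\oplus\R B_{-1}$. No root of $\a'$ vanishes on its hyperbolic part, so it is transversal. The centralizer of $\a'$ is $\m'\oplus\a'$, where $\m'$ has the compact Cartan subalgebra $\ft'$ and real rank $l_1-1$. By \eqref{eq:numerator}, $\xi$ depends on the $\ft'$-component of $Y$ only through the factor $\varphi'$ belonging to $\m'$.

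Up to a constant, $|\mathcal D_{\m'}|^{-1/2}\varphi'$ is the flat trace of the adjoint group of $\m'$ on its own Oshima compactification (a point, if $\m'$ is compact). By Theorem \ref{thm:analytic} it satisfies the differential equations of that representation. It is also constant along the centre of $\m'$. So $\varphi'$ is annihilated by an ideal of $S(\ft'_\C)$ whose zero set has dimension $l_1-1$. This ideal contains a non-zero polynomial $P_2$ in the $l_1$ elements $X_1,\dots,X_{l_1}$. Hence $P_2\xi=0$ for $q<0$.

\emph{Step 4: the side $q>0$.} Here too the elements $\sigma_\pm(Y,q)$ are regular and transversal. Write $Y=Y_\ft+Y_\a$ according to $\h=\ft\oplus\a_1$. Since $s_\alpha(Y+xB_1)=Y-xB_1$, formula \eqref{eq:numerator} gives
$$
\xi(Y,x^2)=c\,x^{-1}\,h_\Theta(\exp Y_\a)\,\Psi(Y_\ft+xB_1),\qquad c\neq0.
$$
The function $\Psi$ is odd in $x$ with at most a simple pole at $x=0$, so $q\xi$ extends analytically across $q=0$. Lemma \ref{lem:match} now applies to $\eta=P_1P_2\xi$, and yields $P_1P_2(h_\Theta\Psi)=0$.

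If $\a_1=0$, this contradicts Lemma \ref{lem:free}. If $\dim\a_1=1$, then $h_\Theta\circ\exp$ is analytic on each half line and unbounded at $0$. It is thus not an exponential polynomial, and its derivatives are linearly independent. So every coefficient of $P_1P_2$, regarded as a polynomial in $X_l$, annihilates $\Psi$. This again contradicts Lemma \ref{lem:free}.
\end{proof}

\begin{remark}\label{rem:open}
In real rank one, Theorem \ref{thm:invariant} shows that an invariant distribution which depends only on $\pi(f)$ and satisfies \eqref{eq:PR} exists exactly for $\spl(2,\R)$ and $\mathfrak{so}(2n+1,1)$. It decides the same question for every other simple $\g$, except the split ones of rank at least two. For those it gives an invariant extension satisfying the differential equations of $\pi$, but we do not know whether some invariant extension depends only on $\pi(f)$.
\end{remark}

\section{The case $\X=\SL(3,\R)/\SO(3)$}

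Every element of $\SO(3)$ fixes a non-zero vector in the five-dimensional space $\p$. By Theorem \ref{thm:transversal}, there are therefore two kinds of transversal elements.

Those of the first kind have real eigenvalues $\lambda_1,\lambda_2,\lambda_3$ with distinct absolute values. They have six fixed points, all on $G/P$, and
$$
\Tr^\flat\pi(g)=\sum_{w\in S_3}\ \prod_{i<j}\Big|1-\frac{\lambda_{w(i)}}{\lambda_{w(j)}}\Big|^{-1}\ \prod_{i=1}^2\Big|1-\frac{|\lambda_{w(i)}|}{|\lambda_{w(i+1)}|}\Big|^{-1}.
$$
Those of the second kind have eigenvalues $\lambda e^{\pm i\theta},\lambda^{-2}$ with $0<\lambda\neq1$ and $\sin\theta\neq0$. They have one fixed point on each of the four orbits of codimension one, and
$$
\Tr^\flat\pi(g)=\frac{1+\lambda^9}{2\sin^2\theta\;|1-\lambda^3|\;|1-\lambda^3e^{i\theta}|^2}.
$$
These two functions represent $\Tr_{heat}\pi$ on an open set of full measure. On the same set $\Tr_{reg}\pi$ vanishes identically, because $G_{ell}$ is empty. The four open orbits do contribute to Theorem \ref{thm:oshima}, but only through the second integral in Corollary \ref{cor:sard}.

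\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, \emph{A local trace formula}, Publ. Math. IH\'ES \textbf{73} (1991), 5--96.

\bibitem{At} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{AB1} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: I}, Ann. of Math. \textbf{86} (1967), 374--407.

\bibitem{AB2} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: II. Applications}, Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BG} I. N. Bernstein and S. I. Gel'fand, \emph{The meromorphic behavior of the function $P^\lambda$}, Funkts. Anal. Prilozh. \textbf{3} (1969), no. 1, 84--85.

\bibitem{BHY} J. Bradd, N. Higson and R. Yuncken, \emph{Lie groupoids, the Satake compactification and the tempered dual, I: The Satake groupoid}, arXiv:2511.22637.

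\bibitem{Br} M. Brion, \emph{Log homogeneous varieties}, Proceedings of the XVIth Latin American Algebra Colloquium, Madrid, 2007, 1--39.

\bibitem{BH} J. Br\"uning and E. Heintze, \emph{The asymptotic expansion of Minakshisundaram--Pleijel in the equivariant case}, Duke Math. J. \textbf{51} (1984), 959--980.

\bibitem{Co} A. Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) \textbf{5} (1999), 29--106.

\bibitem{CPR} S. Cupit-Foutou, A. Parthasarathy and P. Ramacher, \emph{Microlocal analysis on wonderful varieties. Regularized traces and global characters}, arXiv:1403.1641.

\bibitem{HC1} Harish-Chandra, \emph{The characters of semisimple Lie groups}, Trans. Amer. Math. Soc. \textbf{83} (1956), 98--163.

\bibitem{HC2} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie group}, Trans. Amer. Math. Soc. \textbf{119} (1965), 457--508.

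\bibitem{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Kn1} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kn2} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{Os} T. Oshima, \emph{A realization of Riemannian symmetric spaces}, J. Math. Soc. Japan \textbf{30} (1978), 117--132.

\bibitem{PR1} A. Parthasarathy and P. Ramacher, \emph{Integral operators on the Oshima compactification of a Riemannian symmetric space of non-compact type. Microlocal analysis and kernel asymptotics}, arXiv:1102.5069.

\bibitem{PR2} A. Parthasarathy and P. Ramacher, \emph{Integral operators on the Oshima compactification of a Riemannian symmetric space of non-compact type. Regularized traces and characters}, arXiv:1106.0482, version of June 2011.

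\bibitem{Pe} D. Perrot, \emph{Local index theory for certain Fourier integral operators on Lie groupoids}, arXiv:1401.0225.

\end{thebibliography}

\end{document}
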